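\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UCal}{\mathcal{U}}
\newcommand{\TCal}{\mathcal{T}}

\title{A Short Primal Proof of the Complexity Bound for Greenkhorn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin, Ho and Jordan that \emph{Greenkhorn} solves the optimal transport (OT) problem on $n$ atoms to accuracy $\varepsilon$ in $O(n^2\|C\|_\infty^2\log(n)\varepsilon^{-2})$ arithmetic operations. The original proof bounds an optimal dual solution, confines the iterates by induction, and analyzes a recursion for the dual gap in two regimes. We use none of these steps. Instead, we show that \emph{every} diagonal scaling of the kernel lies within relative entropy $G+4L\sqrt{G}$ of a feasible plan, where $G$ is the sum of the scores that Greenkhorn compares and $L$ is the largest cost divided by the regularization parameter. The iteration bound then follows by counting. It has a slightly smaller constant than the original bound and does not depend on the smallest entry of the marginals.
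\end{abstract}

\section{Introduction}
The optimal transport (OT) problem, in the form given by \citet{Kantorovich}, asks for the cheapest coupling of two probability measures. Since the work of \citet{Cuturi}, a standard way to solve it approximately has been to add an entropic penalty, which turns the linear program into a matrix scaling problem~\citep{PeyreCuturi}. Sinkhorn treats that problem by rescaling all rows and all columns in turn. Greenkhorn, introduced by \citet{AWR}, rescales only the worst row or column.

For measures with $n$ atoms and accuracy $\varepsilon$, \citet{AWR} proved the bound $\widetilde O(n^2\varepsilon^{-3})$ for both methods. \citet{DGK} lowered it to $\widetilde O(n^2\varepsilon^{-2})$ for Sinkhorn, and \citet{LHJ19,LHJ} did the same for Greenkhorn. This last result, the first of the main results of \citet{LHJ}, is our subject; we do not discuss the accelerated methods of that paper. Its proof takes place in the dual. A case analysis bounds an optimal dual solution in $\ell_\infty$-norm, and an induction shows that the iterates never move away from that solution. Convexity then gives a quadratic recursion for the dual gap, which is combined with a second estimate by optimizing over a switching point.

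The later analyses that we know also rest on bounds for the dual variables. \citet{KSP} and \citet{LYW} removed the dependence on the smallest marginal entry, for a different starting point, by sharpening those bounds. \citet{LWKN} adapted the induction of Lin et al.\ to a stochastic variant.

Our proof draws on another line of work, on the stability of entropic OT with respect to the marginals. \citet{EN} introduced the \emph{shadow} of a coupling, which changes its marginals without increasing its mutual information, and combined it with a Pythagorean relation to compare optimal couplings in Wasserstein distance. \citet{GN} expanded the relative entropy of two optimal couplings in terms of their marginals and dual potentials, and deduced rates for Sinkhorn from bounds on the potentials. We apply an expansion of this kind to the shadow of the current iterate.

\paragraph{Contributions.} Let $L=\|C\|_\infty/\eta$, where $C$ is the cost matrix and $\eta$ is the regularization parameter.
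\begin{enumerate}
\item We prove that every scaling of the kernel is within relative entropy $G+4L\sqrt G$ of a feasible plan, where $G$ is the sum of its Greenkhorn scores (Lemma~\ref{lem:key}). The lemma involves no optimal solution and no information about how the scaling was reached. This is why the dual bound and the induction are no longer needed.
\item We deduce by a direct count that Greenkhorn reaches marginal error $\varepsilon'\le1$ within $102\,n(L+\log n)/\varepsilon'$ iterations (Theorem~\ref{thm:iter}). This implies the bound of \citet[Theorem~3.7]{LHJ} for the same algorithm and starting point. The count also covers the first iterations, where the original descent estimate fails (Remark~\ref{rem:range}).
\item We obtain the complexity bound of \citet[Theorem~3.8]{LHJ} as Theorem~\ref{thm:main}.
\end{enumerate}
We quote two results without proof: the data processing inequality, and the guarantee for the rounding routine that the algorithm calls in its last step.

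\paragraph{Organization.} Section~\ref{sec:setup} sets up the problem and recalls two known properties of relative entropy. Section~\ref{sec:greenkhorn} contains the analysis of Greenkhorn, and Section~\ref{sec:conclusion} concludes.

\paragraph{Notation.} Throughout, $n\ge2$, logarithms are natural unless a base is shown, and $0\log0=0$. We write $\Delta^n$ for the probability vectors in $\mathbb R^n$ and $\one$ for the all-ones vector. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ and the inner product $\langle\cdot,\cdot\rangle$ are entrywise. A matrix $X$ has marginals $r(X)=X\one$ and $c(X)=X^\top\one$. Evaluating $\exp$ or $\log$ counts as one operation.

\section{Problem Setup}\label{sec:setup}
This section fixes the problem and collects the known tools that the proof uses.

\subsection{Transportation plans}
Given $r,c\in\Delta^n$, let $\UCal(r,c)$ be the set of nonnegative $n\times n$ matrices with marginals $r$ and $c$. Given a cost matrix $C\in\mathbb R_+^{n\times n}$, let $X^\star$ minimize $\langle C,X\rangle$ over $\UCal(r,c)$.

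\begin{definition}
An \emph{$\varepsilon$-approximate transportation plan} is a matrix $\hat X\in\UCal(r,c)$ with $\langle C,\hat X\rangle\le\langle C,X^\star\rangle+\varepsilon$.
\end{definition}

If $\varepsilon\geq\|C\|_\infty$, every member of $\UCal(r,c)$ qualifies, so we assume $0<\varepsilon\le\|C\|_\infty$. A nearly feasible matrix is made feasible by the routine \textsc{Round} of \citet[Algorithm~2]{AWR}.

\begin{lemma}[{\citealp[Lemma~7]{AWR}}]\label{lem:round}
Given $F\in\mathbb R_+^{n\times n}$ and $r,c\in\Delta^n$, \textsc{Round} returns in $O(n^2)$ operations a matrix $\hat X\in\UCal(r,c)$ with $\|\hat X-F\|_1\le2(\|r(F)-r\|_1+\|c(F)-c\|_1)$.
\end{lemma}

\subsection{Scalings and relative entropy}
Fix $\eta>0$, and put $L=\|C\|_\infty/\eta$ and $K_{ij}=e^{-C_{ij}/\eta}\in[e^{-L},1]$. A \emph{scaling} of $K$ is a matrix with entries $B_{ij}=e^{u_i+v_j}K_{ij}$ for some $u,v\in\mathbb R^n$.

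For $a\ge0$ and $b>0$, let
\[
\rho(a,b)=b-a+a\log(a/b)\ \ge\ 0,
\]
and let $\rho(0,0)=0$. We extend $\rho$ to vectors and matrices by summing over entries. On probability distributions, $\rho$ is the relative entropy. If $a$ and $b$ are probability distributions and $m>0$, then
\begin{equation}\label{eq:mass}
\rho(a,mb)=\rho(a,b)+\rho(1,m).
\end{equation}
The \emph{mutual information} of a plan $X\in\UCal(p,q)$ is $I(X)=\rho(X,pq^\top)$.

\subsection{Properties of relative entropy}
The first property is Pinsker's inequality. Its textbook proof~\citep[Lemma~2.5]{Tsybakov} does not require normalized vectors, and we repeat it in that generality.

\begin{lemma}\label{lem:pinsker}
Positive vectors $a,b$ satisfy $\|a-b\|_1^2\le\frac13(2\|a\|_1+4\|b\|_1)\,\rho(a,b)$. For probability vectors this reads $\|a-b\|_1^2\le2\rho(a,b)$.
\end{lemma}
\begin{proof}
The function $(2x+4)(x\log x-x+1)-3(x-1)^2$ and its derivative vanish at $x=1$, and its second derivative is $4(\log x+1/x-1)\ge0$. So it is nonnegative. Taking $x=a_i/b_i$ gives $3(a_i-b_i)^2\le(2a_i+4b_i)\rho(a_i,b_i)$. Take square roots, sum over $i$, and apply Cauchy--Schwarz.
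\end{proof}

The second property is the shadow lemma of \citet[Lemma~3.2]{EN} for the discrete metric. It relies on the data processing inequality: passing two distributions through the same Markov kernel does not increase their relative entropy~\citep{CT}.

\begin{lemma}\label{lem:shadow}
Let $p,q,r,c\in\Delta^n$ and $\pi\in\UCal(p,q)$. There is a plan $P\in\UCal(r,c)$ such that
\[
\|P-\pi\|_1\le\|p-r\|_1+\|q-c\|_1\qquad\text{and}\qquad I(P)\le I(\pi).
\]
\end{lemma}
\begin{proof}
Draw $(i,j)$ from $\pi$. Keep $i$ with probability $\min\{1,r_i/p_i\}$, and otherwise redraw it proportionally to the positive part $(r-p)_+$. A redraw has probability $\frac12\|p-r\|_1$, and the resulting index has law $\min\{p,r\}+(r-p)_+=r$. Independently, do the same to $j$ using $q$ and $c$. Let $P$ be the law of the new pair. The distance $\|P-\pi\|_1$ is at most twice the probability that the pair changes, which gives the first claim. The same Markov kernel sends $pq^\top$ to $rc^\top$, so data processing gives the second.
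\end{proof}

\section{Greenkhorn}\label{sec:greenkhorn}
Algorithms~\ref{alg:gk} and~\ref{alg:ot} are Algorithms~1 and~2 of \citet{LHJ}, written in terms of matrices. The marginals passed to Algorithm~\ref{alg:gk} are positive, and all of its iterates are scalings of $K$. For a scaling $B$, we define the marginal error and the total score by
\[
E(B)=\|r(B)-r\|_1+\|c(B)-c\|_1,\qquad G(B)=\rho(r,r(B))+\rho(c,c(B)).
\]
We write $E_t=E(B^t)$ and $G_t=G(B^t)$. In the analysis we ignore the stopping test, so that $B^t$ is defined for every $t\ge0$.

\begin{algorithm}[ht]
\caption{\textsc{Greenkhorn}$(C,\eta,r,c,\varepsilon')$}\label{alg:gk}
\begin{algorithmic}
\STATE Set $t=0$ and $B^0=K$.
\WHILE{$E_t>\varepsilon'$}
\STATE Give row $i$ the score $\rho(r_i,r_i(B^t))$ and column $j$ the score $\rho(c_j,c_j(B^t))$.
\STATE Choose a row or column whose score is the largest of these $2n$ numbers.
\STATE Rescale it so that its sum equals its target, call the result $B^{t+1}$, and increase $t$ by one.
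\ENDWHILE
\STATE \textbf{Output:} $B^t$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Approximate OT with Greenkhorn}\label{alg:ot}
\begin{algorithmic}
\STATE Set $\eta=\varepsilon/(4\log n)$ and $\varepsilon'=\varepsilon/(8\|C\|_\infty)$.
\STATE \textbf{Step 1:} Set $(\tilde r,\tilde c)=(1-\frac{\varepsilon'}8)(r,c)+\frac{\varepsilon'}{8n}(\one,\one)$.
\STATE \textbf{Step 2:} Set $B=\textsc{Greenkhorn}(C,\eta,\tilde r,\tilde c,\varepsilon'/2)$.
\STATE \textbf{Step 3:} Output $\hat X=\textsc{Round}(B,r,c)$.
\end{algorithmic}
\end{algorithm}

\subsection{Complexity analysis---bounding the remaining progress}
To a scaling $B$ we attach its mass $m=\|B\|_1$, its normalization $\pi=B/m$, the marginals $p=r(\pi)$ and $q=c(\pi)$, and the matrix
\begin{equation}\label{eq:h}
h_{ij}=\log\frac{\pi_{ij}}{p_iq_j},\qquad\text{which satisfies}\qquad\langle h,\pi\rangle=I(\pi).
\end{equation}
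The following lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $r,c\in\Delta^n$ be positive, let $B$ be any scaling of $K$, and put $G=G(B)$. Then some $P\in\UCal(r,c)$ satisfies
\[
\rho(P,B)\le G+4L\sqrt G.
\]
\end{lemma}
\begin{proof}
First, $\|h\|_\infty\le2L$. Indeed, the scaling factors cancel in cross ratios, so
\[
e^{-h_{ij}}=\sum_{k,l}\frac{\pi_{il}\pi_{kj}}{\pi_{ij}}=\sum_{k,l}\pi_{kl}\,\frac{K_{il}K_{kj}}{K_{ij}K_{kl}}
\]
is an average of numbers in $[e^{-2L},e^{2L}]$.

Let $P$ be the plan that Lemma~\ref{lem:shadow} produces from $\pi$. By Eq.~\eqref{eq:mass}, we have $G=\rho(r,p)+\rho(c,q)+2\rho(1,m)$, so Pinsker's inequality gives
\[
\|P-\pi\|_1\le\sqrt{2\rho(r,p)}+\sqrt{2\rho(c,q)}\le2\sqrt G.
\]
Now average the identity
\[
\log\frac{P_{ij}}{\pi_{ij}}=\log\frac{r_i}{p_i}+\log\frac{c_j}{q_j}+\log\frac{P_{ij}}{r_ic_j}-h_{ij}
\]
against $P$. Using Eq.~\eqref{eq:mass} and $I(P)\le I(\pi)=\langle h,\pi\rangle$, we obtain
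\begin{align*}
\rho(P,B)&=\rho(1,m)+\rho(r,p)+\rho(c,q)+I(P)-\langle h,P\rangle\\
&\le G+\langle h,\pi-P\rangle\ \le\ G+2L\cdot2\sqrt G.\qedhere
\end{align*}
\end{proof}

Next we record that the relative entropy from any feasible plan pays for all later steps. This is the Pythagorean identity for information projections~\citep{Csiszar}. It underlies the analysis of \citet{CK}, and its dual form appears in \citet[Lemma~5]{AWR}.

\begin{lemma}\label{lem:tail}
For every $t\ge0$ and every $P\in\UCal(r,c)$, we have $\sum_{\tau\ge t}G_\tau\le2n\,\rho(P,B^t)$.
\end{lemma}
\begin{proof}
Suppose that step $\tau$ rescales row $i$; columns are symmetric. Since row $i$ of $P$ sums to $r_i$,
\[
\rho(P,B^\tau)-\rho(P,B^{\tau+1})=r_i(B^\tau)-r_i+r_i\log\frac{r_i}{r_i(B^\tau)}=\rho(r_i,r_i(B^\tau)).
\]
This is the largest of $2n$ scores with sum $G_\tau$, so it is at least $G_\tau/(2n)$. Sum over $\tau\ge t$ and use $\rho\ge0$.
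\end{proof}

Since the plan $P$ may be chosen afresh for each $t$, the two lemmas give
\begin{equation}\label{eq:tail}
\sum_{\tau\ge t}G_\tau\le2n\big(G_t+4L\sqrt{G_t}\big)\qquad\text{for all }t\ge0.
\end{equation}

\subsection{Complexity analysis---counting the iterations}
Eq.~\eqref{eq:tail} limits how often $G_t$ can have a given order of magnitude. Adding up over the orders of magnitude gives the iteration bound.

\begin{theorem}\label{thm:iter}
Let $r,c\in\Delta^n$ be positive and let $0<\varepsilon'\le1$. The number $T$ of iterations of Algorithm~\ref{alg:gk} satisfies
\[
T\le\frac{102\,n(L+\log n)}{\varepsilon'}.
\]
In particular, $T\le2+112nR/\varepsilon'$, where $R=L+\log n-2\log\min_{i,j}\{r_i,c_j\}$.
\end{theorem}
\begin{proof}
For $s>0$, let $\TCal(s)=\{t\ge0:s<\sqrt{G_t}\le2s\}$. If this set is nonempty, Eq.~\eqref{eq:tail} at its first element gives $s^2|\TCal(s)|\le2n(4s^2+8Ls)$. Hence
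\begin{equation}\label{eq:count}
|\TCal(s)|\le8n+\frac{16nL}{s}.
\end{equation}

It remains to see which values of $s$ occur. Lemma~\ref{lem:pinsker}, applied to the vectors $(r,c)$ and $(r(B^t),c(B^t))$ of mass $2$ and at most $2+E_t$, gives $G_t\ge E_t^2/(4+\frac43E_t)$. The right side increases with $E_t$, so $E_t>\varepsilon'$ forces $\sqrt{G_t}>\varepsilon'/3$. In the other direction, Lemma~\ref{lem:tail} with $P=rc^\top$ shows that, for all $t$,
\[
G_t\le2n\,\rho(rc^\top,K)\le2n\big(\|K\|_1+\langle C,rc^\top\rangle/\eta\big)\le2n(n^2+L).
\]
So every $t$ with $E_t>\varepsilon'$ lies in $\TCal(2^k\varepsilon'/3)$ for some integer $k\ge0$ with $4^k<18n(n^2+L)/\varepsilon'^2$. There are at most $\log_4(72n(n^2+L)/\varepsilon'^2)$ such integers. Summing Eq.~\eqref{eq:count} over them yields
\[
T\le\frac{96nL}{\varepsilon'}+6n\log\frac{72n(n^2+L)}{\varepsilon'^2}.
\]
Since $72\le n^7$, $n^2+L\le n^2e^L$ and $\log(1/\varepsilon')\le1/\varepsilon'-1$, the logarithm is at most $(L+10\log n)/\varepsilon'$. Therefore $T\le n(102L+60\log n)/\varepsilon'$.
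\end{proof}

We can now prove the complexity bound. The accuracy part follows the comparison argument of \citet[Theorem~1]{AWR}; we write it out because the output of Greenkhorn need not have unit mass.

\begin{theorem}\label{thm:main}
For $r,c\in\Delta^n$ and $0<\varepsilon\le\|C\|_\infty$, Algorithm~\ref{alg:ot} computes an $\varepsilon$-approximate transportation plan using
\[
O\!\left(\frac{n^2\|C\|_\infty^2\log n}{\varepsilon^2}\right)
\]
arithmetic operations.
\end{theorem}
\begin{proof}
Here $L=4\|C\|_\infty\log(n)/\varepsilon\ge\log n$, so Theorem~\ref{thm:iter} bounds the number of iterations in Step~2 by $O(n\|C\|_\infty^2\log(n)\varepsilon^{-2})$. Each iteration changes $n$ entries. If the marginals are stored, they can be updated, together with the scores and $E_t$, in $O(n)$ operations. Everything else costs $O(n^2)$.

For the accuracy, let $m,\pi,p,q,h$ be attached to the matrix $B$ of Step~2. Step~1 moves each marginal by at most $\varepsilon'/4$ in $\ell_1$-norm, so $\|r(B)-r\|_1+\|c(B)-c\|_1\le\varepsilon'$. Each of these two terms is at least $|m-1|$. With Lemma~\ref{lem:round}, this gives
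\[
\|\hat X-B\|_1\le2\varepsilon',\qquad\|B-\pi\|_1=|m-1|\le\varepsilon'/2,\qquad\|p-r\|_1+\|q-c\|_1\le2\varepsilon'.
\]
Lemma~\ref{lem:shadow}, applied to $X^\star$, provides $Y\in\UCal(p,q)$ with $\|Y-X^\star\|_1\le2\varepsilon'$. The entry $C_{ij}+\eta h_{ij}$ is a function of $i$ plus a function of $j$, and $Y$ has the same marginals as $\pi$. Since $\langle h,\pi\rangle\ge0$ and $h_{ij}\le\log(1/p_i)$, it follows that
\[
\langle C,\pi-Y\rangle=\eta\langle h,Y-\pi\rangle\le\eta\sum_ip_i\log\frac1{p_i}\le\eta\log n=\frac\varepsilon4.
\]
Passing from $\hat X$ to $X^\star$ through $B$, $\pi$ and $Y$, we conclude that
\[
\langle C,\hat X-X^\star\rangle\le\frac\varepsilon4+\Big(2+\frac12+2\Big)\varepsilon'\|C\|_\infty=\frac{13}{16}\,\varepsilon.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:range}
Theorem~3.7 of \citet{LHJ} is stated without an upper limit on $\varepsilon'$, but some limit is necessary. Take $C=0$ and uniform marginals, so that $B^0$ is the all-ones matrix. After $t\le n/2$ steps, at least $n^2/4$ entries still equal $1$, so $E_t\ge n^2/2-2$. For $n\ge4$, the tolerance $\varepsilon'=n$ therefore requires more than $n/2$ steps, whereas $2+112nR/\varepsilon'=2+336\log n$. Algorithm~\ref{alg:ot} only uses tolerances up to $1/16$.

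In the same example with $n\ge3$, the first step decreases the dual objective by $\rho(1/n,n)<n$. This is less than the amount $E_0^2/(28n)=(n^2-1)^2/(7n)$ asserted in Lemma~3.6 of that paper, whose proof omits the hypothesis $\rho\le1$ of \citet[Lemma~6]{AWR}. In our proof, such early iterations are counted by Eq.~\eqref{eq:count} like all the others.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
The $\widetilde O(n^2\varepsilon^{-2})$ bound for Greenkhorn follows from two facts: every scaling is within relative entropy $G+4L\sqrt G$ of a feasible plan, and each greedy step reduces the relative entropy from every feasible plan by at least $G/(2n)$. The starting point enters only through the number of dyadic scales, and the smoothing in Step~1 of Algorithm~\ref{alg:ot} serves only to make the marginals positive.

Because Lemma~\ref{lem:key} makes no reference to the algorithm, it may also be useful for update rules whose dual iterates are hard to control. A natural case is Greenkhorn with three or more marginals, for which \citet{KSP} leave explicit dual bounds open.

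\end{document}
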